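\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\ent}{ent}
\newcommand{\ccmcg}[1]{\overline{\mcg_c(#1)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\st}{\;|\;}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{qst}[thmintro]{Question}

\title[Multitwists and normal subgroups]{Multitwists and normal subgroups of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
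We prove that the group generated by the multitwists of an infinite-type surface contains no uncountable closed normal subgroup of the mapping class group. This remains true if we add to the generators all elements of finite entropy in the closure of the compactly supported mapping class group. We also show that the group generated by multitwists has no Polish group topology, which answers a question of Domat, Fanoni and Hensel. For planar surfaces we characterize its elements.
\end{abstract}
\maketitle

\section{Introduction}

Dehn twists generate the pure mapping class group of a surface of finite type (see \cite{FM}). On a surface $S$ of infinite type they generate only the countable group $\mcg_c(S)$ of compactly supported mapping classes. Its closure $\ccmcg{S}$ is uncountable, and it is the whole pure mapping class group when $S$ has at most one nonplanar end \cite{PV}. To generate the closure one can try to use \emph{multitwists}, that is, to twist simultaneously, with arbitrary exponents, about a locally finite family of disjoint curves. Let $\M(S)$ be the group generated by the multitwists.

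Domat, Fanoni and Hensel \cite{DFH} showed that this attempt fails, because $\M(S)$ misses some elements of the Torelli group. They asked whether $\M(S)$ is a Polish group, and how its elements can be described. Their proof rests on the quasimorphisms of Bestvina, Bromberg and Fujiwara \cite{BBF}. Domat, partly with Dickmann, had earlier used these to show that the abelianizations of $\ccmcg{S}$ and of the Torelli group are uncountable \cite{Dom}.

We determine all closed normal subgroups that lie in $\M(S)$, and we show that the answer does not change if many more generators are allowed. Define the \emph{entropy} of a mapping class $f$ by
\[
\ent(f)=\sup_{c}\ \limsup_{k\to\infty}\frac1k\log_2\bigl(1+i(c,f^kc)\bigr),
\]
where $c$ runs over all curves and $i$ is the geometric intersection number. Let $\E(S)$ be the group generated by the elements of $\ccmcg{S}$ of finite entropy. Multitwists have entropy zero, so $\M(S)\le\E(S)$. The group $\E(S)$ also contains every element of $\ccmcg{S}$ that is quasiconformal for at least one complex structure on $S$ (see \cite{BC} for a study of such classes).

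A subgroup of $\mcg(S)$ is \emph{Polishable} if it has a Polish group topology for which the inclusion is continuous. Closed subgroups are Polishable. We write $F$ for the free group of countably infinite rank.

\begin{thmintro}\label{thm:main}
Let $S$ be a surface of infinite type, and let $N\le\ccmcg{S}$ be a Polishable subgroup normalized by $\M(S)$. Exactly one of the following holds.
\begin{enumerate}
\item $N\le\mcg_c(S)$, so that $N$ is countable and contained in $\M(S)$.
\item There is a homomorphism from $\ccmcg{S}$ to a nonprincipal ultrapower of $F$ which is trivial on $\E(S)$ and whose restriction to $N$ is surjective. In this case $N/(N\cap\M(S))$ contains a free group of rank $2^{\aleph_0}$.
\end{enumerate}
In particular, a closed normal subgroup of $\mcg(S)$ lies in $\M(S)$, or in $\E(S)$, if and only if all of its elements are compactly supported.
\end{thmintro}

Taking for $N$ the Torelli group, we recover the theorem of \cite{DFH}. The conclusion is stronger even for $N=\ccmcg{S}$. Homogeneous quasimorphisms are bounded on commutators, so they cannot show that $\ccmcg{S}/\M(S)$ is nonabelian. By Theorem \ref{thm:main}, $\M(S)$ contains no term of the derived series of any uncountable $N$ as above.

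The theorem is sharp in three respects. First, case (1) occurs for nontrivial closed normal subgroups of $\ccmcg{S}$, such as the point-pushing subgroup of an isolated puncture. Second, if the exponential growth rate of $i(c,f^kc)$ is required to be finite for each $c$, but not bounded in $c$, then the resulting elements do generate $\ccmcg{S}$ (Proposition \ref{prop:sharp}). Third, it is not enough for $N$ to be normalized by Dehn twists: $\mcg_c(S)$ and the multitwists about one fixed infinite multicurve generate an uncountable Polishable subgroup of $\M(S)$.

Together with an automatic continuity result, Theorem \ref{thm:main} answers the question about Polish topologies.

\begin{thmintro}\label{thm:polish}
Let $S$ be a surface of infinite type. No group $H$ with $\M(S)\le H\le\E(S)$ is the image of a Polish group under an abstract homomorphism. In particular, $\M(S)$ admits no Polish group topology.
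\end{thmintro}

For planar surfaces we also answer the other question. If $S$ is planar, $f\in\ccmcg{S}$ and $P$ is a finite set of ends, then filling in all other ends gives a pure mapping class $f_P$ of the finite-type surface $S^2\ssm P$. On any surface, let $\|f\|\in\N\cup\{\infty\}$ be the least number of multitwists whose product is $f$.

\begin{thmintro}\label{thm:planar}
Let $S$ be a planar surface of infinite type and let $f\in\ccmcg{S}$. Then
\[
\sup_P\|f_P\|\le\|f\|\le 3\sup_P\|f_P\|+1 .
\]
So $f\in\M(S)$ if and only if the numbers $\|f_P\|$ are bounded.
\end{thmintro}

To prove Theorem \ref{thm:main}, we fix an orbit of pairwise intersecting curves. Given two curves $a,b$ of the orbit, we list in order the curves of the orbit about which $a$ and $b$ have large relative twisting, and we read the signed amounts of twisting as a word. Up to boundedly many letters these words multiply as in a free group, and an element of finite entropy gives a conjugate of a short word. We do this along a sequence of orbits going to infinity, and an ultrafilter removes the errors. The argument treats all surfaces at once, including the Loch Ness monster.

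Several ideas are borrowed. Testing an infinite product on a sequence of nondisplaceable curves or subsurfaces is the strategy of \cite{Dom} and \cite{DFH}. Lemmas \ref{lem:chain}--\ref{lem:tripod} are versions of results of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, and the last of them goes back to Hull and Osin \cite{HO}; we give direct proofs in our setting. Evaluating an arbitrary odd, group-valued function on the letters of a word is Rolli's construction \cite{Rol}.

We do not have a description of $\M(S)$ for all surfaces. Our results suggest a candidate.

\begin{qst}
Is $\M(S)=\E(S)$?
\end{qst}

\section{Preliminaries}

Surfaces are connected and oriented, and have no boundary unless they are subsurfaces. From now on $S$ has infinite type and $G=\ccmcg{S}$. A \emph{curve} is an isotopy class of essential simple closed curves. Curves $a,b$ \emph{cross} if $i(a,b)>0$, and $\tau_a$ is the Dehn twist about $a$. By the Alexander method \cite{HMV}, a mapping class of an infinite-type surface that fixes all curves is trivial. The group $\mcg(S)$ is Polish, and the pointwise stabilizers of finite sets of curves form a neighborhood basis of the identity. Elements of $G$ fix every end of $S$.

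If $\tau=\prod_j\tau_{\alpha_j}^{n_j}$ is a multitwist about distinct curves $\alpha_j$, then for all curves $a,b$
\begin{equation}\label{eq:int}
\begin{split}
i(\tau a,b)&\le\sum_j|n_j|\,i(a,\alpha_j)\,i(b,\alpha_j)+i(a,b),\\
i(\tau a,b)&\ge\sum_j(|n_j|-2)\,i(a,\alpha_j)\,i(b,\alpha_j)-i(a,b).
\end{split}
\end{equation}
If all $n_j$ have the same sign, $|n_j|-2$ can be replaced by $|n_j|$. See \cite[Lemma 4.2]{Iva} and \cite[Proposition 3.4]{FM}, and note that only finitely many $\alpha_j$ cross $a$. In particular, multitwists have entropy zero. A $K$-quasiconformal map multiplies hyperbolic lengths of curves by at most $K$ \cite{Wol}, so by the collar lemma its entropy is at most $\log_2K$.

We will use the following facts about Polish spaces and groups. A continuous injection is a Borel isomorphism onto its image, a Borel map has a continuous restriction to some comeager set, and a Borel homomorphism is continuous \cite[15.1, 8.38 and 9.10]{Kec}. If $\delta$ is a compatible left-invariant metric on a Polish group, then the metric $\delta(x,y)+\delta(x^{-1},y^{-1})$ is complete \cite[Corollary 1.2.2]{BK}.

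Next we recall relative twisting \cite[Section 2.4]{MM}. Fix a complete hyperbolic metric on $S$ and represent curves by geodesics. Let $\tilde\gamma\subset\mathbb H^2$ be a lift of a curve $\gamma$, oriented by a generator $\theta$ of its stabilizer in $\pi_1(S)$. Identify the open arcs of $\partial\mathbb H^2$ to the left and to the right of $\tilde\gamma$ with $\R$, so that $\theta$ acts on both by adding $1$. A lift $x$ of a curve that crosses $\tilde\gamma$ then has a left endpoint $x_\ell\in\R$ and a right endpoint $x_r\in\R$.

If $y$ is another such lift, then $x$ crosses $\theta^ky$ exactly when $k$ lies strictly between $x_\ell-y_\ell$ and $x_r-y_r$. Put $\sigma(x)=x_r-x_\ell$, and let $x\cdot y$ be the number of these integers $k$, taken with the sign of $\sigma(x)-\sigma(y)$. Counting integers in intervals gives
\begin{equation}\label{eq:dot}
y\cdot x=-x\cdot y,\qquad |x\cdot y-\sigma(x)+\sigma(y)|\le1,\qquad |x\cdot z|\le|x\cdot y|+|y\cdot z|+1 .
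\end{equation}
The number $x\cdot y$ does not depend on the choice of $\theta$. It is determined by the cyclic order of the endpoints of lifts, so it is invariant under mapping classes.

For curves $a,b$ crossing $\gamma$, put $d_\gamma(a,b)=1+\max|x\cdot y|$, where $x$ and $y$ run over the lifts of $a$ and $b$ that cross $\tilde\gamma$. If $a$ and $b$ do not cross, then $d_\gamma(a,b)=1$. By \eqref{eq:dot}, $d_\gamma$ satisfies the triangle inequality, and
\begin{equation}\label{eq:anylift}
d_\gamma(a,b)\le|x\cdot y|+3\quad\text{for all such }x,y .
\end{equation}
Finally, $d_\gamma(a,\tau_\gamma^ma)\to\infty$ as $m\to\infty$ \cite[Section 2.4]{MM}.

\section{Proof of Theorem \ref{thm:main}}

We begin with two estimates whose constants do not depend on the surface. The first is related to the formula of Choi and Rafi \cite{CR} for intersection numbers. The second is the annular case of Behrstock's inequality \cite{Beh}, for which uniform constants are due to Leininger (see \cite{Man}).

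\begin{lemma}\label{lem:twist}
Suppose that $a$ and $b$ cross $\gamma$ and that $d_\gamma(a,b)\ge7$. Then
\[
i(a,b)\ge2\,i(a,\gamma)\,i(b,\gamma)\qquad\text{and}\qquad d_a(\gamma,b)\le4 .
\]
\end{lemma}

\begin{proof}
A lift $\tilde\gamma'\ne\tilde\gamma$ of $\gamma$ lies on one side of $\tilde\gamma$. It neither crosses $\theta\tilde\gamma'$ nor shares an endpoint with it, so its endpoints differ by less than $1$. Therefore:
\begin{itemize}
\item[$(\dagger)$] if two geodesics both cross $\tilde\gamma$ and $\tilde\gamma'$, their endpoints on the side of $\tilde\gamma'$ differ by less than $1$.
\end{itemize}

The lifts of $a$ and $b$ crossing $\tilde\gamma$ form $i(a,\gamma)$ and $i(b,\gamma)$ orbits under $\langle\theta\rangle$. Choose representatives of these orbits. For each pair $x,y$ of representatives, \eqref{eq:anylift} shows that $x$ crosses $\theta^ky$ for at least four consecutive integers $k$. Discard the smallest and the largest. For the others, the endpoints of $x$ and $\theta^ky$ differ by more than $1$ on both sides, so by $(\dagger)$ the only lift of $\gamma$ crossed by both is $\tilde\gamma$. A deck transformation taking one such pair $(x,\theta^ky)$ to another therefore lies in $\langle\theta\rangle$, and is trivial by the choice of representatives. Hence these pairs give distinct points of $a\cap b$, which proves the first inequality.

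For the second, choose $x$ and $y$ so that $y$ crosses $\theta^{-1}x$, $x$ and $\theta x$. These three lifts of $a$ are also crossed by $\tilde\gamma$, and $\theta^{\pm1}x$ lie on opposite sides of $x$. Apply $(\dagger)$ to the curve $a$ and its lift $x$. In the coordinates for $x$, the endpoints of $\tilde\gamma$ and $y$ differ by less than $1$ on both sides. So $|\tilde\gamma\cdot y|\le1$, and we conclude by \eqref{eq:anylift}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $c_0,c_1,\dots$ be curves such that $c_j$ crosses $c_{j-1}$ and $d_{c_j}(c_{j-1},c_{j+1})\ge11$ for all $j\ge1$. Then $i(c_0,c_j)\ge2^{j-1}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We show inductively that $i(c_0,c_j)\ge2^{j-1}$ and $d_{c_j}(c_0,c_{j+1})\ge7$. This holds for $j=1$. If it holds for $j$, Lemma \ref{lem:twist} gives $i(c_0,c_{j+1})\ge2^j$ and $d_{c_{j+1}}(c_0,c_j)\le4$. Thus $d_{c_{j+1}}(c_0,c_{j+2})\ge11-4$.
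\end{proof}

Now let $\Or$ be a set of curves, any two of which cross. For $\gamma\in\Or$, consider the graph on $\Or\ssm\{\gamma\}$ in which distinct curves $b,c$ are adjacent if $d_b(\gamma,c)\ge21$ or $d_c(\gamma,b)\ge21$. Write $b\sim_\gamma c$ if $b$ and $c$ lie in the same component.

\begin{lemma}\label{lem:classes}
If $b\sim_\gamma c$, then $d_\gamma(b,c)\le8$.
\end{lemma}

\begin{proof}
Let $C$ be a finite connected set of vertices, and let $r\in C$ minimize $i(\gamma,\cdot)$. We claim that $d_r(\gamma,c)\ge13$ for all $c\in C\ssm\{r\}$. By Lemma \ref{lem:twist} this gives $d_\gamma(r,c)\le4$ for all $c\in C$, and the lemma follows.

We argue by induction on $|C|$. By Lemma \ref{lem:twist} and the minimality of $r$, we have $d_c(\gamma,r)\le6$ for every $c\in C\ssm\{r\}$. Let $C'$ be a component of $C\ssm\{r\}$, and let $r'\in C'$ minimize $i(\gamma,\cdot)$. For $c\in C'\ssm\{r'\}$, induction gives
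\[
d_{r'}(r,c)\ge d_{r'}(\gamma,c)-d_{r'}(\gamma,r)\ge13-6=7,
\]
so $d_r(r',c)\le4$. Thus $d_r\le8$ on $C'\times C'$. Some $c'\in C'$ is adjacent to $r$, and $d_{c'}(\gamma,r)\le6$, so $d_r(\gamma,c')\ge21$. Hence $d_r(\gamma,c)\ge21-8=13$ for all $c\in C'$.
\end{proof}

For $a,b\in\Or\ssm\{\gamma\}$, consider all numbers $x\cdot y$, where $x$ and $y$ cross $\tilde\gamma$ and are lifts of curves $a'\sim_\gamma a$ and $b'\sim_\gamma b$. By Lemma \ref{lem:classes} and \eqref{eq:dot}, each of $\sigma(x)$ and $\sigma(y)$ varies by at most $8$, so these numbers differ by at most $18$. Let $t_\gamma(a,b)\in\frac12\Z$ be the average of the smallest and the largest. It depends only on the $\sim_\gamma$-classes of $a$ and $b$, and
\[
t_\gamma(b,a)=-t_\gamma(a,b),\qquad \bigl||t_\gamma(a,b)|-d_\gamma(a,b)\bigr|\le10 .
\]
For $a,b\in\Or$, set
\[
I(a,b)=\{\gamma\in\Or\ssm\{a,b\}\st |t_\gamma(a,b)|\ge70\}.
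\]
If $\gamma\in I(a,b)$, then $d_\gamma(a,b)\ge60$, and therefore
\begin{equation}\label{eq:between}
a\ne b,\qquad\gamma\sim_ab,\qquad\gamma\sim_ba,\qquad i(a,\gamma)<i(a,b).
\end{equation}

\begin{lemma}\label{lem:order}
The set $I(a,b)$ is finite and $i(a,\cdot)$ is injective on it. Order $I(a,b)$ by this function. Then:
\begin{enumerate}
\item if $\beta<\gamma$ in $I(a,b)$, then $\beta\sim_\gamma a$, $\gamma\sim_\beta b$, and $\gamma<\beta$ in $I(b,a)$;
\item if $\gamma\in I(a,b)$, then $I(a,\gamma)=\{\beta\in I(a,b)\st\beta<\gamma\}$, and $t_\beta(a,\gamma)=t_\beta(a,b)$ for all $\beta$ in this set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta,\gamma\in I(a,b)$ be distinct, with $i(a,\beta)\le i(a,\gamma)$. Lemma \ref{lem:twist} gives $d_\gamma(a,\beta)\le6$, so $d_\gamma(\beta,b)\ge54$. Hence $\gamma\sim_\beta b$ and $i(b,\gamma)<i(b,\beta)$. It follows that $t_\beta(a,\gamma)=t_\beta(a,b)$, so $\beta\in I(a,\gamma)$. By \eqref{eq:between}, $\beta\sim_\gamma a$ and $i(a,\beta)<i(a,\gamma)$. This proves injectivity, (1), and one inclusion in (2). Finiteness follows because $i(a,\cdot)<i(a,b)$ on $I(a,b)$.

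Conversely, let $\gamma\in I(a,b)$ and $\beta\in I(a,\gamma)$. Then $\beta\sim_\gamma a$, so $\gamma\in I(\beta,b)$. By \eqref{eq:between}, $\beta\ne b$ and $\gamma\sim_\beta b$. Thus $\beta\in I(a,b)$, and $i(a,\beta)<i(a,\gamma)$.
\end{proof}

Let $w(a,b)$ be the word whose letters are the numbers $t_\gamma(a,b)$, for $\gamma\in I(a,b)$ in increasing order. The \emph{inverse} of a word is obtained by reversing it and changing all signs. By Lemma \ref{lem:order}, $w(b,a)=w(a,b)^{-1}$ and
\begin{equation}\label{eq:split}
w(a,b)=w(a,\gamma)\;t_\gamma(a,b)\;w(\gamma,b)\qquad\text{for }\gamma\in I(a,b).
\end{equation}
All these constructions are equivariant under mapping classes that preserve $\Or$.

\begin{lemma}\label{lem:tripod}
For all $a,b,c\in\Or$ there are sets $L_a,L_b,L_c$ with the following properties, which also hold after permuting $a,b,c$.
\begin{enumerate}
\item $L_a$ is an initial segment of both $I(a,b)$ and $I(a,c)$, and $t_\gamma(a,b)=t_\gamma(a,c)$ for $\gamma\in L_a$.
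\item $L_a$ and $L_b$ are disjoint, and at most three curves of $I(a,b)$ lie in neither.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_a=\{\gamma\in I(a,b)\ssm\{c\}\st b\sim_\gamma c\}$. This set does not change if we exchange $b$ and $c$, and $t_\gamma(a,b)=t_\gamma(a,c)$ on it. Define $L_b$ and $L_c$ in the same way. A curve $\gamma\in L_a\cap L_b$ would satisfy $a\sim_\gamma b$ and hence $t_\gamma(a,b)=0$, which is impossible.

Suppose that $\gamma\in I(a,b)\ssm\{c\}$ and $d_\gamma(a,c)\ge30$. For $\beta<\gamma$ we have $\beta\sim_\gamma a$, so $d_\gamma(\beta,c)\ge22$ by Lemma \ref{lem:classes}. Hence $\beta\ne c$ and $c\sim_\beta\gamma\sim_\beta b$. So every predecessor of $\gamma$ lies in $L_a$. This applies to all $\gamma\in L_a$, which proves (1).

In the same way, if $d_\gamma(b,c)\ge30$ then every successor of $\gamma$ lies in $L_b$. Each $\gamma\in I(a,b)\ssm\{c\}$ satisfies one of the two inequalities, since $d_\gamma(a,b)\ge60$. So a curve of $I(a,b)\ssm(L_a\cup L_b)$ is the first or the last element of this set, or is equal to $c$.
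\end{proof}

We now produce suitable sets $\Or$. Fix a curve $o$, and let $G_0$ be its stabilizer in $G$. Since $\mcg_c(S)$ is dense in $G$, we have $G=G_0\cdot\mcg_c(S)$. Call a curve $a\ne o$ \emph{outer} if it is separating, it is disjoint from $o$, and the side of $a$ not containing $o$ has noncompact closure. The next lemma is a variant of \cite[Lemma 4.1]{Dom}.

\begin{lemma}\label{lem:orbit}
If $a$ is outer, any two distinct curves in the orbit $G_0\cdot a$ cross.
\end{lemma}

\begin{proof}
Let $h\in G_0$ and suppose that $i(a,ha)=0$. By density we may assume that $h$ is compactly supported. Choose a compactly supported representative with $h(o)=o$ and $h(a)\cap a=\emptyset$, and let $U$ be the side of $a$ not containing $o$. The sets $U$ and $h(U)$ agree outside a compact set, so they intersect. Both miss $o$, and their boundaries are disjoint. Hence they are nested, and the region $B$ between $a$ and $h(a)$ is compact.

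Let $\Sigma$ be a compact subsurface containing $B$ and the support of $h$ in its interior. Then $\Sigma\cap U$ and $\Sigma\cap h(U)$ are homeomorphic, so $\chi(B)=0$. Thus $B$ is an annulus and $ha=a$.
\end{proof}

\begin{lemma}\label{lem:moved}
If $f\in G\ssm\mcg_c(S)$, then outside every compact set there is an outer curve that $f$ does not fix.
\end{lemma}

\begin{proof}
Suppose that $f\in G$ fixes all outer curves outside a compact set $K$. Choose a connected finite-type subsurface $\Sigma$, containing $K$ in its interior and $o$ as a nonperipheral curve, such that each complementary component has infinite type and a single boundary curve. These boundary curves are outer and $f$ fixes the ends, so we may assume that $f$ preserves each complementary component $U$.

Let $c$ be a nonperipheral curve in $U$. Some outer curve $a$ in $U$ crosses $c$. Indeed, take a nonperipheral outer curve $a'$ in $U$, and apply to it a high power of the twist about a curve in $U$ that crosses both $a'$ and $c$. The curves $\tau_c^ka$ are also outer curves in $U$, so $f$ fixes them. Thus $i(\tau_c^ka,e)=i(\tau_c^ka,fe)$ for every curve $e$. Dividing by $k$ and letting $k\to\infty$, we get $i(c,e)=i(c,fe)$ from \eqref{eq:int}. As $e$ is arbitrary, $fc=c$.

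By the Alexander method, the restriction of $f$ to the interior of $U$ is isotopic to the identity. So $f$ has a representative supported in a regular neighborhood of $\Sigma$. Since $f$ fixes the punctures of $\Sigma$, it lies in $\mcg_c(S)$.
\end{proof}

Let $J=\{(n,j)\st1\le j\le n\}$. Call a subset of $J$ \emph{thin} if the number of its elements with first coordinate $n$ is bounded independently of $n$. The thin sets form a proper ideal containing all finite sets. So we can fix an ultrafilter $\U$ on $J$ that contains no thin set, and it is nonprincipal. The ultrapower $F^\U$ is the quotient of $F^J$ in which two families are identified if they agree on a member of $\U$.

A \emph{labeling} is a function $\lambda\colon\frac12\Z\to F$ with $\lambda(-x)=\lambda(x)^{-1}$. Its \emph{support} is the set where $\lambda\ne1$. We extend labelings multiplicatively to words.

\begin{prop}\label{prop:hom}
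Let $a_1,a_2,\dots$ be outer curves that leave every compact set, and let $w_n$ denote the words defined by $\Or_n=G_0\cdot a_n$. For each $n$, let $\lambda_{n,1},\dots,\lambda_{n,n}$ be labelings with pairwise disjoint supports. Then
\[
\rho(f)=\Bigl[\lambda_{n,j}\bigl(w_n(a_n,fa_n)\bigr)\Bigr]_{(n,j)\in J}
\]
defines a homomorphism $\rho\colon G\to F^\U$ which is trivial on $\E(S)$.
\end{prop}

\begin{proof}
Let $f,g\in G$, and write $f=f_0h$ with $f_0\in G_0$ and $h\in\mcg_c(S)$. For large $n$, $h$ fixes $a_n$ and $ga_n$, so $f$ agrees with $f_0$ on these curves. In particular $fa_n\in\Or_n$. Thus all but finitely many coordinates of $\rho(f)$ are defined, which is enough. Moreover $w_n(fa_n,fga_n)=w_n(a_n,ga_n)$ for large $n$.

Apply Lemma \ref{lem:tripod} to $a=a_n$, $b=fa_n$ and $c=fga_n$. After deleting at most nine letters in total, the words $w_n(a,b)$, $w_n(b,c)$ and $w_n(a,c)$ take the form $u_au_b^{-1}$, $u_bu_c^{-1}$ and $u_au_c^{-1}$. The supports are disjoint, so for all but at most nine values of $j$ the labeling $\lambda_{n,j}$ is trivial on the deleted letters. For these $j$,
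\[
\lambda_{n,j}(w_n(a,c))=\lambda_{n,j}(w_n(a,b))\,\lambda_{n,j}(w_n(b,c)).
\]
The exceptional pairs $(n,j)$ form a thin set, so $\rho(fg)=\rho(f)\rho(g)$.

Now suppose that $f$ has finite entropy. We claim that for large $n$ we can write $w_n(a_n,fa_n)=uvu^{-1}$, where $v$ has at most $\ent(f)+7$ letters. The nontrivial coordinates of $\rho(f)$ then form a thin set, so $\rho(f)=1$, as required.

Write $h$ as a finite product of Dehn twists and their inverses. For large $n$, none of the twisting curves crosses $a=a_n$ or $fa$. Then none of them crosses a curve $\gamma\in I(a,fa)$, since otherwise $d_\gamma(a,fa)\le2$. So $f$ agrees with $f_0$ on $a$, on $fa$ and on $I(a,fa)=\{\gamma_1<\dots<\gamma_r\}$. It follows that $f^2a\in\Or_n$ and that $I(fa,f^2a)=\{f\gamma_1<\dots<f\gamma_r\}$, with the same letters.

Apply Lemma \ref{lem:tripod} to $a,fa,f^2a$, and let $s=|L_{fa}|$. The words $w_n(a,fa)$ and $w_n(a,fa)^{-1}$ have the same first $s$ letters. If $r-2s\le7$, the claim follows. Otherwise $w_n(a,fa)=uvu^{-1}$, where $v$ has $q+6$ letters and $q=r-2s-6\ge2$. By Lemma \ref{lem:tripod}, the $q$ curves
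\[
c_0=\gamma_{s+4},\quad\dots,\quad c_{q-1}=\gamma_{r-s-3}
\]
lie in $L_a$, and their images under $f$ lie in $L_{f^2a}$. Extend the sequence by $c_{j+q}=fc_j$. Then $c_0<\dots<c_{2q-1}$ in $I(a,f^2a)$. By Lemma \ref{lem:order}(1), any three consecutive terms among these satisfy $c_j\in I(c_{j-1},c_{j+1})$, and so $d_{c_j}(c_{j-1},c_{j+1})\ge60$. Since $q\ge2$, any three consecutive terms of the whole sequence are the image of such a triple under a power of $f$. Lemma \ref{lem:chain} now gives $i(c_0,f^kc_0)\ge2^{kq-1}$ for all $k\ge1$. Hence $q\le\ent(f)$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:spell}
Let $a$ be outer, let $b\ne a$ lie in $\Or=G_0\cdot a$, and let $n\ge1$. There are labelings $\lambda_1,\dots,\lambda_n$ with pairwise disjoint supports and the following property. For all $\xi_1,\dots,\xi_n\in F$ there is a product $g$ of $2n$ elements of the form $(\tau_a^m\tau_b^{-m})^{\pm1}$, $m\in\Z$, such that $\lambda_j(w(a,ga))=\xi_j$ for every $j$.
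\end{lemma}

\begin{proof}
The twists $\tau_a$ and $\tau_b$ lie in $G_0$. Choose $k$ so that $y=t_a(b,\tau_a^kb)$ satisfies $|y|\ge70$. For each of the countably many pairs $(j,\xi)\in\{1,\dots,n\}\times F$, choose an integer $m(j,\xi)$ and put
\[
x(j,\xi)=t_b\bigl(a,\tau_b^{m(j,\xi)}a\bigr).
\]
Since $|t_b(a,\tau_b^ma)|\to\infty$, we can arrange that the numbers $|x(j,\xi)|$ are distinct, and larger than $|y|$ and than the absolute values of all letters of $w(a,b)$. Let $\lambda_j(\pm x(j,\xi))=\xi^{\pm1}$, and let $\lambda_j$ be trivial elsewhere.

Given $\xi_1,\dots,\xi_n$, write $m_j=m(j,\xi_j)$ and $x_j=x(j,\xi_j)$. Put
\[
h_j=\tau_b^{m_1}\tau_a^k\cdots\tau_b^{m_j}\tau_a^k,\qquad c_{2j}=h_ja,\qquad c_{2j+1}=h_jb,
\]
with $h_0=1$. The triple $(c_{2j-2},c_{2j-1},c_{2j})$ is the image of $(a,b,\tau_b^{m_j}a)$ under $h_{j-1}$, and $(c_{2j-1},c_{2j},c_{2j+1})$ is the image of $(b,a,\tau_a^kb)$ under $h_{j-1}\tau_b^{m_j}$. So the numbers $t_{c_l}(c_{l-1},c_{l+1})$, for $1\le l<2n$, are $x_1,y,x_2,\dots,y,x_n$.

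By induction on $l$ we have $t_{c_l}(c_0,c_{l+1})=t_{c_l}(c_{l-1},c_{l+1})$, and hence $c_l\in I(c_0,c_{l+1})$. Indeed, if $c_{l-1}\in I(c_0,c_l)$, then $c_0\ne c_l$ and $c_{l-1}\sim_{c_l}c_0$ by \eqref{eq:between}. Repeated use of \eqref{eq:split} gives
\[
w(a,h_na)=v_1\,y\,v_2\,y\cdots y\,v_n,\qquad\text{where }v_j=w(a,b)\,x_j\,w(b,a).
\]
Thus $\lambda_j(w(a,h_na))=\xi_j$.

Finally, put $\kappa(m)=\tau_a^m\tau_b^{-m}$, so that $\kappa(p)\kappa(p+m)^{-1}=\tau_a^p\tau_b^m\tau_a^{-p-m}$. With $p_1=0$ and $p_{j+1}=p_j+m_j+k$, the product
\[
g=\kappa(p_1)\kappa(p_1+m_1)^{-1}\cdots\kappa(p_n)\kappa(p_n+m_n)^{-1}
\]
equals $h_n\tau_a^{-p_{n+1}}$. So $ga=h_na$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two cases exclude each other because $\mcg_c(S)\le\E(S)$. Suppose that some $f\in N$ is not compactly supported. By Lemma \ref{lem:moved}, there are outer curves $a_n$ leaving every compact set such that $b_n=fa_n\ne a_n$. The $b_n$ also leave every compact set. As in Proposition \ref{prop:hom}, $b_n\in G_0\cdot a_n$ for large $n$. After passing to a subsequence, this holds for all $n$ and the sets $a_n\cup b_n$ are pairwise disjoint. The elements
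\[
\kappa_n(m)=\tau_{a_n}^m\tau_{b_n}^{-m}=(\tau_{a_n}^mf\tau_{a_n}^{-m})f^{-1}
\]
lie in $N$. Give $N$ its Polish topology and a compatible left-invariant metric $\delta\le1$. We claim that
\begin{equation}\label{eq:small}
\sup_{m\in\Z}\delta(1,\kappa_n(m))\longrightarrow0\qquad\text{as }n\to\infty .
\end{equation}

Let $A\cong\Z^\N$ be the group of multitwists about the curves $a_n$, with the product topology. Conjugation by an element of $A$ is a Borel automorphism of $N$, so it is continuous. The map $\phi\colon A\to N$ given by $\phi(\alpha)=\alpha f\alpha^{-1}$ is continuous as a map to $\mcg(S)$. Hence it is Borel, and its restriction to some comeager set $C\subset A$ is continuous. If $\alpha_n\to1$ in $A$, choose $\beta\in C\cap\bigcap_nC\alpha_n^{-1}$. Then $\phi(\beta\alpha_n)\to\phi(\beta)$, and conjugating by $\beta^{-1}$ gives $\phi(\alpha_n)\to f$ in $N$. This applies to $\alpha_n=\tau_{a_n}^{m_n}$ for every sequence of integers $m_n$, which proves \eqref{eq:small}.

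Pass to a further subsequence, so that the supremum in \eqref{eq:small} is at most $4^{-n}$. Let $\lambda_{n,1},\dots,\lambda_{n,n}$ be the labelings given by Lemma \ref{lem:spell} for $a_n$, $b_n$ and $n$. Proposition \ref{prop:hom} gives a homomorphism $\rho\colon G\to F^\U$ which is trivial on $\E(S)$.

Let $(\xi_{n,j})\in F^J$. For each $n$, Lemma \ref{lem:spell} gives $g_n\in N\cap\langle\tau_{a_n},\tau_{b_n}\rangle$ with
\[
\delta(1,g_n)\le2n4^{-n}\qquad\text{and}\qquad\lambda_{n,j}(w_n(a_n,g_na_n))=\xi_{n,j}.
\]
The $g_n$ commute, so both the products $g_1\cdots g_n$ and their inverses form $\delta$-Cauchy sequences. The products therefore converge to some $g\in N$. They also converge to $g$ in $\mcg(S)$, so $ga_n=g_na_n$ for all $n$. Hence $\rho(g)=[\xi_{n,j}]$, and $\rho(N)=F^\U$.

The ultrapower of a basis of $F$ has cardinality $2^{\aleph_0}$ and freely generates a subgroup of $F^\U$. Choosing one preimage of each of its elements gives a free subgroup of the same rank in $N/(N\cap\M(S))$. The last assertion of the theorem follows because $\E(S)\le G$.
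\end{proof}

We close this section by showing that the uniformity in the definition of finite entropy is needed. The argument is Dickmann's fragmentation lemma \cite{Dic}.

\begin{prop}\label{prop:sharp}
Every $f\in G$ is a product of two elements $g\in G$ such that, for each curve $c$, the sequence $i(c,g^kc)$ grows at most exponentially.
\end{prop}

\begin{proof}
Represent $f$ by a homeomorphism. On any compact set it agrees with some compactly supported homeomorphism. We construct an exhaustion $K_1\subset L_1\subset K_2\subset\cdots$ by compact subsurfaces. Given $K_n$, choose a compactly supported $h_n$ such that $fh_n^{-1}$ is the identity on $K_n$. Let $L_n$ contain $K_n$ and the support of $h_n$, and choose a compactly supported $u_n$ that agrees with $fh_n^{-1}$ on $L_n$. Let $K_{n+1}$ contain $L_n$ and the support of $u_n$ in its interior.

The $u_n$ have disjoint supports. Their product $u\in G$ satisfies $u(K_n)=K_n$ and $u(L_n)=u_n(L_n)=f(L_n)$. So each of $u$ and $u^{-1}f$ preserves all members of an exhaustion by compact subsurfaces. On a compact surface, intersection numbers grow at most exponentially under iteration.
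\end{proof}

\section{Proof of Theorem \ref{thm:polish}}

Ghaswala, Iyer, Lyman and Vlamis \cite{GILV} proved that a closed subgroup of $\mcg(S)$ containing all Dehn twists has only one Polish group topology. We need a stronger statement, which allows an arbitrary kernel. Its proof uses Dudley's method \cite{Dud} of solving an infinite system of equations in a complete group.

\begin{prop}\label{prop:cont}
Let $\Gamma$ be a Polish group and $\pi\colon\Gamma\to\mcg(S)$ a homomorphism whose image contains all Dehn twists. Then $\pi$ is continuous.
\end{prop}

\begin{proof}
We first show that for curves $a,b,c$ with $i(a,b)>0$, and $m=6\,i(a,b)$,
\begin{equation}\label{eq:grow}
i(a,\tau_c^m\tau_b\tau_c^ma)>i(a,c).
\end{equation}
Put $A=i(a,c)$, $B=i(b,c)$ and $C=i(a,b)$. We use \eqref{eq:int} for twists of a single sign. If $A=0$ or $B=0$, the left side of \eqref{eq:grow} is $C^2+2mA^2>A$. Otherwise let $e=\tau_b\tau_c^ma$. Then
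\begin{align*}
i(c,e)&=i(\tau_b^{-1}c,\tau_c^ma)\ge mAB^2-(BC+A),\\
i(a,e)&=i(\tau_b^{-1}a,\tau_c^ma)\le mA(BC+A)+C^2,
\end{align*}
and therefore
\[
i(a,\tau_c^me)\ge mA\,i(c,e)-i(a,e)\ge A^2B^2(m^2-2mC-2m-C^2)\ge11A^2 .
\]
This proves \eqref{eq:grow}.

Let $\Gamma$ act on curves through $\pi$. Fix a curve $a$, and put $\nu(x)=i(a,xa)$ for $x\in\Gamma$. We claim that $\nu$ vanishes near the identity. Choose $s\in\Gamma$ with $\pi(s)=\tau_a$. For $p\in\Gamma$ with $\nu(p)>0$, put $m=6\nu(p)$ and define a continuous map $W_p\colon\Gamma\to\Gamma$ by
\[
W_p(x)=s^{-m}(xs^mx^{-1})(psp^{-1})(xs^mx^{-1})s^{-m-1}.
\]
Then $W_p(1)=psp^{-1}s^{-1}$. Applying \eqref{eq:grow} to $b=pa$ and $c=xa$ shows that $\nu(W_p(x))>\nu(x)$ for all $x$.

If the claim fails, $W_p(1)$ can be made arbitrarily close to $1$. Fix a complete metric on $\Gamma$. By continuity, we can choose $p_1,p_2,\dots$ inductively so that, for all $k<n$, the points
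\[
W_{p_k}\circ\dots\circ W_{p_{n-1}}(1)\qquad\text{and}\qquad W_{p_k}\circ\dots\circ W_{p_n}(1)
\]
are at distance at most $2^{-n}$. The limits $x_k=\lim_nW_{p_k}\circ\dots\circ W_{p_n}(1)$ satisfy $x_k=W_{p_k}(x_{k+1})$. So $\nu(x_1)>\nu(x_2)>\cdots$, which is impossible. This proves the claim.

Now let $b$ be any curve. Choose a curve $a$ crossing $b$, and $z\in\Gamma$ with $\pi(z)=\tau_b^3$. For $p$ close to $1$, the commutator $pzp^{-1}z^{-1}$ is close to $1$ as well. The claim, applied to $b$ and to $a$, then gives
\[
i(b,pb)=0\qquad\text{and}\qquad i(a,\tau_{pb}^3\tau_b^{-3}a)=0 .
\]
If $pb\ne b$, the second number is at least $i(a,b)^2>0$ by \eqref{eq:int}. So $pb=b$. Thus the stabilizer of every curve is open in $\Gamma$, and $\pi$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}]
Suppose that $\Gamma$ is Polish and $\pi\colon\Gamma\to H$ is a surjective homomorphism. By Proposition \ref{prop:cont}, $\pi$ is continuous as a map to $\mcg(S)$. Its kernel is therefore closed, and $H\cong\Gamma/\ker\pi$ is Polishable. Since $H$ contains $\M(S)$, it is uncountable and normalized by $\M(S)$. So case (2) of Theorem \ref{thm:main} holds for $H$. This contradicts $H\le\E(S)$.
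\end{proof}

\section{Proof of Theorem \ref{thm:planar}}

Write $S=S^2\ssm Z$, where $Z$ is closed and totally disconnected. Elements of $G$ extend to homeomorphisms of $S^2$ that fix $Z$ pointwise. We will use the homomorphisms $f\mapsto f_P$ to fragment $f$ while keeping control of the number of multitwists.

A \emph{piece} is a connected finite-type subsurface $Y\subset S$, closed as a subset, whose boundary consists of essential and pairwise nonisotopic curves. Given a piece $Y$, let $P$ consist of its punctures and of one point of $Z$ in each complementary disk. The inclusion of the interior of $Y$ in $S^2\ssm P$ is isotopic to a homeomorphism. So for $g\in G$ there is a product $g^Y$ of $\|g_P\|$ multitwists supported in $Y$ such that $(g^Y)_P=g_P$. Moreover,
\begin{equation}\label{eq:local}
g^Yc=gc\qquad\text{whenever the curves $c$ and $gc$ both lie in $Y$,}
\end{equation}
because the two sides lie in $Y$ and are homotopic in $S^2\ssm P$.

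\begin{proof}[Proof of Theorem \ref{thm:planar}]
Given $P$, choose a compact subsurface of $S$ whose complement in $S^2$ consists of disks, each containing at most one point of $P$. All but finitely many curves of a multitwist $\tau$ lie in these disks, and they contribute nothing to $\tau_P$. So $\tau_P$ is a multitwist, which gives the first inequality.

Now suppose that $\|f_P\|\le k$ for all $P$. Represent $f$ by a homeomorphism. Choose exhaustions $(K_n)$ and $(L_n)$ of $S$ by pieces, with all boundary curves pairwise nonisotopic, such that
\[
K_n\subset\operatorname{int}\bigl(L_n\cap f(L_n)\bigr)\qquad\text{and}\qquad L_n\cup f(L_n)\subset\operatorname{int}K_{n+1}.
\]
The curves of $\bigcup_n\partial K_n$ cut $S$ into pieces $Y$. Put $u=\prod_Yf^Y$. Multitwists in the different pieces combine to a single multitwist of $S$, so $\|u\|\le k$.

A component $c$ of $\partial L_n$ bounds a complementary disk $D$ of $L_n$ that meets $Z$. Both $D$ and $f(D)$ miss $K_n$, and they contain the same points of $Z$, so they lie in the same complementary disk of $K_n$. Hence $c$ and $fc$ lie in the same piece $Y$, and $uc=fc$ by \eqref{eq:local}.

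Thus $v=u^{-1}f$ fixes every curve of $\bigcup_n\partial L_n$. Since it also fixes the ends, it preserves up to isotopy each of the pieces $Y'$ into which these curves cut $S$. By the first inequality, $\|v_P\|\le2k$ for all $P$. So $v'=\prod_{Y'}v^{Y'}$ satisfies $\|v'\|\le2k$.

Extend $\bigcup_n\partial L_n$ to a locally finite pants decomposition. By \eqref{eq:local}, $(v')^{-1}v$ fixes all of its curves. It also preserves the sides of each curve and fixes all punctures, so it is a multitwist. Therefore $f=u\,v'\,\bigl((v')^{-1}v\bigr)$ is a product of at most $3k+1$ multitwists.
\end{proof}

\end{document}
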